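# Resolving SINR Queries Exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ transmitters of arbitrary powers that share one frequency in the plane, under the SINR model. An SINR query asks which transmitter, if any, is heard at a given point. The reception regions are bounded by curves of degree $\Theta(n)$, and the known compact data structures with fast queries give only approximate answers. It has been considered unlikely that near-linear space allows exact answers in significantly sublinear time.

We show that it does, for inputs of bounded precision. Let the path-loss exponent be a fixed even integer, and let coordinates and powers be integers of polynomial magnitude. For every $\varepsilon>0$, we construct in polynomial time a deterministic data structure of size $O(n^{1+\varepsilon})$ that answers SINR queries *exactly* in $O(1)$ worst-case time. No general position assumption is made.

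We also show that some restriction on precision is necessary. For real inputs, an exact query may require $\Omega(n)$ arithmetic operations and comparisons, however much space is available.

## 1. Introduction

In the *Signal to Interference plus Noise Ratio (SINR) model*, reception is decided by comparing one signal with the sum of all the others. Let $S=\{s_1,\dots,s_n\}$ be distinct points in the plane, the *transmitters*, with powers $p_1,\dots,p_n>0$. A receiver at $q\notin S$ *receives* $s_i$ if
$$
\frac{p_i/|qs_i|^\alpha}{\sum_{j\ne i}p_j/|qs_j|^\alpha+N}\ \ge\ \beta ,
$$
where $\alpha$ is the path-loss exponent, $\beta>1$ is the threshold, and $N\ge0$ is the noise. By convention, a receiver at $s_i$ receives $s_i$. No point receives two transmitters, so the plane splits into $n$ reception regions and one silent region. This is the *SINR diagram* of Avin et al. [3], and an *SINR query* is a point-location query in it.

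Avin et al. proved that for uniform power and $\alpha=2$ the regions are convex and fat, and used this for approximate point location. Kantor et al. [13] treated arbitrary powers, where the regions can be disconnected, with bounds that depend on geometric parameters of the network. Aronov, Bar-On, and Katz [1] removed this dependence and also supported updates. All these structures may give no definite answer when the ratio is close to $\beta$.

Much less is known about exact queries; see Table 1. Aronov and Katz [2] gave fast exact algorithms on the line and, for even $\alpha$, when the transmitters or the receivers form a Cartesian product. They also noted that a batch of $n^2$ arbitrary queries can be answered with about $n^{2/3}$ operations per query. They wondered whether a fast exact data structure is impossible in general. The question of the best exact query time with near-linear space is posed in [1], where a significantly sublinear bound is judged unlikely because of the degree of the boundaries.

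| Setting | Answer | Space | Query |
|---|---|---|---|
| Uniform power [3] | approximate | $O(n)$ | $O(\log n)$ |
| Arbitrary power [1] | approximate | $O(n\operatorname{polylog}n)$ expected | $O(\operatorname{polylog}n)$ expected |
| Direct evaluation | exact | $O(n)$ | $O(n)$ |
| Uniform power, $S$ a $\sqrt n\times\sqrt n$ product, $\alpha$ even [2] | exact | $O(n)$ | $O(\sqrt n\operatorname{polylog}n)$ |
| **This paper:** arbitrary power, $O(\log n)$-bit input, $\alpha$ even | exact | $O(n^{1+\varepsilon})$ | $O(1)$ |

*Table 1. Static SINR queries in the plane. The approximation error is fixed in the first two rows. The first four rows count operations on real numbers, and the last counts operations on $O(\log n)$-bit words.*

In this paper we answer the question for even $\alpha$, which includes the standard values $2$ and $4$. An *instance of precision $U$* has its transmitters and receivers on the grid $\{0,\dots,U-1\}^2$. Its powers, and the numerators and denominators of $\beta$ and $N$, are integers not exceeding $U$. We use the word RAM with $\Theta(\log U)$-bit words.

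Bounded precision does not by itself make an approximate structure exact. The ratio above is a fraction with $O(n\log U)$ bits, so the obvious lower bound on a nonzero difference from $\beta$ is only $U^{-O(n)}$. Ties are possible as well.

We first confine all borderline receivers to few curves of *constant* degree. This step combines known tools. One is Taylor expansion on a quadtree, as in the fast multipole method [10]. The other is the method of Bombieri and Pila [6], which was applied to points *near* a set by Habegger [11] and used algorithmically, for correct rounding, by Brisebarre and Hanrot [7].

We then store the places along these curves where the answer changes. The main difficulty is to bound their number, for which Bézout's theorem gives only about $n^2$. We prove an almost linear bound by charging these places to nearby complex poles, and by showing that positivity of the powers rarely lets all nearby poles cancel.

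**Our results and organization.** In Section 2 we describe the data structure, with an easy near-quadratic bound on its size. In Section 3 we relate zeros to poles. In Section 4 we show that cancellation is rare and obtain the main result, Theorem 4.3: exact queries take $O(1)$ time with $O(nU^{\varepsilon})$ space, after $n^{O(1)}U^\varepsilon$ preprocessing. To our knowledge, this is the first exact structure for arbitrarily placed transmitters that has near-linear size and sublinear query time, even for uniform power. In Section 5 we prove a linear lower bound for real inputs, so the expectation expressed in [1, 2] is correct in that model.

## 2. The data structure

Write $\alpha=2a$ and fix a small $\eta>0$. Implied constants depend only on $\alpha$ and $\eta$. We assume that $2\le n\le U^2$ and that $U$ is a sufficiently large power of two, and we ignore the rounding of $U^\eta$ to a power of two. Put
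$$
f_i(q)=\frac{p_i}{|qs_i|^\alpha}-\beta\sum_{j\ne i}\frac{p_j}{|qs_j|^\alpha}-\beta N ,
$$
so that $q\notin S$ receives $s_i$ if and only if $f_i(q)\ge0$.

A semialgebraic set has *bounded complexity* if it is described by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables. Such a polynomial, or such a set, is *tame* if the coefficients are integers of magnitude $U^{O(1)}$. Membership of a grid point in a tame set can be tested in $O(1)$ time. We use the following standard consequences of cylindrical algebraic decomposition and Cauchy's root bound [4].

**Fact 2.1.** *A set defined from tame sets by a first-order formula of bounded length is tame. A tame set has $O(1)$ connected components, each of them tame. These sets are computable in $\operatorname{polylog}U$ time. The same closure properties hold for sets of bounded complexity. A nonempty tame subset of $(0,\infty)$ has an element that is at least $U^{-O(1)}$.*

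### 2.1. Cells

Build a quadtree of half-open squares on $[0,U)^2$. A square of side $\ell>1$ is split if its distance from $S$ is less than $\ell$. The leaves are the *cells*. A cell of side $1$ contains a single grid point, whose answer we store. The other cells are *large*.

**Claim 2.2.** *There are $O(n\log U)$ cells. Every point of a cell of side $\ell$ is within $5\ell$ of $S$. Every large cell has a set of $O(1)$ candidates, which includes all transmitters received anywhere in it.*

*Proof.* A transmitter causes $O(1)$ splits per level. The second assertion holds because the parent of the cell was split. Within a large cell, the distance to any transmitter varies by a factor less than $3$. A transmitter received somewhere in the cell supplies more than half of the total signal there. It therefore supplies at least a $3^{-2\alpha}/2$ fraction of the total at the center. The transmitters with this last property are the candidates. ∎

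### 2.2. Auxiliary curves

The next lemma is a version of the Bombieri–Pila method. It is important that $\kappa$ does not depend on the complexity of $\mathcal C$.

**Lemma 2.3.** *There is $\kappa=\kappa(\eta)$ with the following property. Let $\mathcal C\subset[0,U]^2$ be a tame set of dimension at most one. Then $O(U^\eta\log U)$ horizontal and vertical lines cut the grid into rectangles, each having a nonzero tame polynomial that vanishes at all of its grid points within distance $U^{-\kappa}$ of $\mathcal C$. The construction takes $\operatorname{polylog}U$ time per rectangle.*

*Proof.* Choose integers $d,r$ with $\eta r>2d$ and $\binom{d+2}{2}>2r$, which is possible for large $d$. Set $\kappa=2d+1$.

Split $\mathcal C$ into $O(1)$ points and analytic graphs, $y=\gamma(x)$ or $x=\gamma(y)$, on which $|\gamma'|\le1$ and each of $\gamma'',\dots,\gamma^{(r+1)}$ has constant sign (possibly zero). It suffices to treat one graph $y=\gamma(x)$, using vertical lines. We then overlay the subdivisions and multiply the polynomials. Grid points whose abscissa is within distance $2$ of that of an endpoint, or of one of the $O(1)$ points, are covered by $O(1)$ linear factors.

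Let $x$ be at distance $b$ from the nearer end of the domain of $\gamma$, and let $2\le k\le r$. Since $|\gamma^{(k)}|$ is monotone, it is at least $|\gamma^{(k)}(x)|$ on an interval of length $b$. A $(k-1)$st finite difference of $\gamma'$ in that interval, with step $b/k$, has magnitude at most $2^{k-1}$. Hence $\gamma^{(k)}(x)=O(b^{1-k})$.

Cover the rest of the domain by $O(U^\eta\log U)$ intervals, each of length at most $U^{-\eta}$ times its distance from the ends. Parametrize one such interval affinely by $t\in[0,1]$. For $k\le r$, the $k$th derivatives of $x(t)$ and $\gamma(x(t))$ are $O(U^{1-\eta k})$. Thus, if $G$ has degree at most $d$ and coefficients of magnitude at most $U^d$, then $v(t)=G(x(t),\gamma(x(t)))$ satisfies
$$
v^{(k)}(t)=O(U^{2d-\eta k}),\qquad 0\le k\le r .
$$

There are at least $U^{d\binom{d+2}{2}}$ such polynomials with nonnegative integer coefficients. Their vectors $(v(0),\dots,v^{(r-1)}(0))$ fall into $O(U^{2dr})$ cubes of side $1/10$. Two of them share a cube, and their difference is a nonzero $G$ with $|v^{(k)}(0)|\le1/10$ for all $k<r$. After rounding these linear constraints, integer programming in fixed dimension [14] finds a nonzero $G$ that meets them with $1/5$ in place of $1/10$.

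By Taylor's theorem, $|v(t)|\le e/5+O(U^{2d-\eta r})$. A grid point $q$ over our interval and within $U^{-\kappa}$ of the graph is within vertical distance $2U^{-\kappa}$ of it. Since $|\nabla G|=O(U^{2d})$, we get $|G(q)|<1$. But $G(q)$ is an integer, so it is zero. ∎

**Lemma 2.4.** *Let $s_i$ be a candidate of a large cell. The cell can be cut into $O(U^{5\eta})$ rectangles, each with a nonzero tame polynomial $G$ and a constant-time test. For every grid point $q$ of the rectangle, either the test returns the sign of $f_i(q)$, or $G(q)=0$.*

*Proof.* Identify the plane with $\mathbb C$ and consider
$$
\varphi(q)=-\frac{|q-s_i|^\alpha}{\beta}f_i(q)=\sum_{j\ne i}p_j\Bigl|\frac{q-s_i}{q-s_j}\Bigr|^\alpha+N|q-s_i|^\alpha-\frac{p_i}{\beta}.
$$
For holomorphic $\mu$, the Laplacian of $|\mu|^\alpha$ is $\alpha^2|\mu|^{\alpha-2}|\mu'|^2$. For $\mu=(q-s_i)/(q-s_j)$ we have $|\mu|\ge1/(2U)$ and $|\mu'|\ge1/(2U^2)$ on the cell. So the Laplacian of $\varphi$ is at least $U^{-\alpha-3}$ there. Put $\rho=U^{-\kappa}$ and $\theta=\rho^2U^{-\alpha-3}/20$.

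If the cell has side $\ell$, the derivatives of $\varphi$ of order $k$ are $O_k(U^{\alpha+3}\ell^{-k})$ on it. Cut the cell into $U^{2\eta}$ equal subsquares. On each closed subsquare $Q$, a Taylor polynomial $\psi$ of sufficiently large constant degree, with coefficients rounded to $O(\log U)$ bits, satisfies $|\varphi-\psi|\le\theta$. The test evaluates $\psi(q)$. It determines the sign unless $q$ lies in the tame set $Y=\{q\in Q:|\psi(q)|\le\theta\}$.

The set $Y$ contains no closed disk of radius $\rho$. Indeed, $|\varphi|\le2\theta$ on such a disk, whereas the mean of $\varphi$ on its boundary exceeds the value at its center by at least $\rho^2U^{-\alpha-3}/4=5\theta$. So $Y$ lies within distance $\rho$ of $\partial Y$. Apply Lemma 2.3 to $\partial Y$. This cuts each subsquare into $O(U^{2\eta}\log^2U)$ rectangles. ∎

Factor each polynomial $G$ over $\mathbb Z$. The factors are tame. If an irreducible factor splits over $\mathbb C$, each of its rational zeros lies on all the conjugate components, and so is one of its $O(1)$ singular points. Therefore the grid points of the rectangle on $G=0$ are covered by $O(1)$ *special points* and $O(1)$ *arcs*. An arc is a tame graph over an interval of one of the axes, lies in the cell, and consists of nonsingular points of a factor that is irreducible over $\mathbb C$.

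Each arc $\gamma$ comes with its cell, its function $f=f_i$, and its irreducible curve. Let $\delta=O(1)$ bound the degrees of these curves. Let $k(\gamma)$ be the number of zeros of $f$ on $\gamma$, with $k(\gamma)=0$ if $f$ vanishes identically there. Put
$$
K=\sum_\gamma k(\gamma).
$$
We store the sign of $f$ at every special point. For each arc, the integer values of its parametrizing coordinate split into $O(k(\gamma)+1)$ intervals on which $f$ has constant sign, and we store these intervals with their signs.

#### 2.2.1. Query algorithm

Given $q$, find its cell. If the cell has side $1$, return the stored answer. Otherwise do the following for each candidate $s_i$. Find the subsquare and the rectangle containing $q$, and run the test. If it is inconclusive, find a special point or an arc of the rectangle that contains $q$, and look up the stored sign. Return the candidate with $f_i(q)\ge0$, or report that there is none.

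#### 2.2.2. Implementation

A query consists of one search in the quadtree, $O(1)$ predecessor searches among integers in $[0,U)$, and $O(1)$ evaluations of tame polynomials. A trie of fan-out $U^\eta$, with the answer stored at each empty child, supports predecessor search in $O(1/\eta)$ time using $O(U^\eta)$ words per key. Similarly, we descend $\eta\log U$ levels of the quadtree at a time, using $O(U^{2\eta})$ words per node.

There are $O(nU^{5\eta}\log U)$ rectangles and arcs. Each Taylor polynomial takes $O(n\operatorname{polylog}U)$ time to compute. The intervals of an arc are obtained from a cylindrical decomposition of the plane for the tame polynomials of the arc and the numerator of $f$. This takes time polynomial in $n$ and $\log U$ [4]. We have shown the following.

**Theorem 2.5.** *In $n^{O(1)}U^{8\eta}$ time one can build a structure of size $O(nU^{7\eta}+KU^\eta)$ that answers SINR queries exactly in $O(1)$ time.*

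By Bézout's theorem $k(\gamma)=O(n)$, so the size is $O(n^2U^{7\eta})$. The next two sections show that the same structure is in fact much smaller.

## 3. Zeros and poles

We now let the coordinates $x,y$ be complex. As in the theory of the Schwarz function [9], put
$$
z=x+\sqrt{-1}\,y,\qquad \zeta=x-\sqrt{-1}\,y,\qquad w=\bar\zeta .
$$
A point of $\mathbb C^2$ is thus a pair $(z,w)$ of points of the plane, and it is real exactly when $z=w$. Conjugating $x$ and $y$ swaps $z$ and $w$. The function $f=f_i$ extends to
$$
f=\sum_j\frac{c_j}{(z-s_j)^a(\zeta-\bar s_j)^a}-\beta N,\qquad c_i>0,\quad c_j<0\ \ (j\ne i). \tag{1}
$$

From now on, a *curve* $\Gamma\subset\mathbb C^2$ is the zero set of a real polynomial $G$ of degree at most $\delta$ that is irreducible over $\mathbb C$, together with a nonsingular real *base point* $o$. For an arc we choose any of its points as the base point. A curve is invariant under the swap, and neither $z$ nor $w$ is constant on it.

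Let $\tilde\Gamma$ be the normalization of $\Gamma$. This is a connected Riemann surface that maps properly onto $\Gamma$, bijectively over the nonsingular points. The function $f$ is meromorphic on it. Define
$$
\Omega(o,R)=\text{the component of }\{P\in\tilde\Gamma:\ |z(P)-o|<R,\ |w(P)-o|<R\}\text{ containing }o .
$$
This set is also invariant under the swap. We write $B(o,R)$ for the planar disk of radius $R$ about $o$.

### 3.1. A nearby pole limits the number of zeros

We begin with an analytic lemma. Its gradient estimate is in the spirit of Beardon and Pommerenke [5].

**Lemma 3.1.** *Let $u$ be a proper holomorphic map of degree at most $\delta$ from a connected Riemann surface $W$ to the unit disk. Suppose that it has $O(1)$ critical values, all of modulus less than $1/2$ and at mutual distances at least $U^{-O(1)}$. Let $F$ be holomorphic on $W$ with $|F|\le1$, and suppose that $|F(P)|\ge e^{-A}$ at a point with $|u(P)|\le1/2$. Then $F$ has at most $A\operatorname{polylog}U$ zeros with $|u|\le1/2$.*

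*Proof.* Let $\mathcal G$ be the Green function of $W$. We have $-\log|F(P)|\ge\sum_Q\mathcal G(P,Q)$, where $Q$ ranges over the zeros of $F$. So it suffices to prove that $\mathcal G(P,Q)\ge1/\operatorname{polylog}U$ whenever $|u(P)|,|u(Q)|\le1/2$. By the minimum principle in each variable, it is enough to prove this when $|u(Q)|=2/3$ and $|u(P)|=3/4$.

The disk of radius $1/6$ about $u(Q)$ lifts bijectively to a neighborhood of $Q$. Hence $v=\mathcal G(\cdot,Q)$ is at least $\log2$ at some point $P'$ with $|u(P')|=3/4$. We compare $v(P)$ with $v(P')$.

Let $\mathcal B$ consist of the critical values and $u(Q)$. Remove small disjoint open squares, of side $U^{-O(1)}$ and centered at the points of $\mathcal B$, from the closed disk of radius $3/4$. What remains is a deformation retract of the unit disk minus $\mathcal B$, so its preimage is connected. It is also a union of $O(1)$ convex sets, each with at most $\delta$ lifts. Thus $P$ and $P'$ are joined by a path that projects to $O(1)$ segments, all at distance at least $U^{-O(1)}$ from $\mathcal B$.

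Consider a point of such a segment, whose nearest point $b\in\mathcal B$ is at distance $t$. Let $\chi(t)$ be the distance from $\log t$ to the finite set $\{0\}\cup\{\log|b'-b''|: b'\ne b''\in\mathcal B\}$. We claim that
$$
|\nabla\log v|=O\Bigl(\frac1{t(1+\chi(t))}\Bigr).
$$
If $\chi(t)\le3$, this is Harnack's inequality in a disk of radius $\min(t,1/4)$. Otherwise the annulus $\bigl|\log|u-b|-\log t\bigr|<\chi(t)-2$ lies in the unit disk and avoids $\mathcal B$. In the coordinate $\log(u-b)$, the function $v$ is then positive and harmonic on a disk of radius $\chi(t)-2$, and Harnack's inequality again gives the claim.

The part of a segment on which $t\in[e^{-k-1},e^{-k}]$ has length $O(e^{-k})$, so it contributes $O(1/(1+\chi(e^{-k})))$ to the variation of $\log v$. Summing over $O(\log U)$ values of $k$ gives $O(1)$ harmonic sums. Hence $|\log v(P)-\log v(P')|=O(\log\log U)$. ∎

**Lemma 3.2.** *There is a constant $C\ge1$ with the following property. Consider the curve and the function $f$ of an arc, and let $1\le R\le2U$. If $f$ has a pole in $\Omega(o,R)$, then it has at most $|S\cap B(o,CR)|\cdot\operatorname{polylog}U$ zeros in $\Omega(o,R)$.*

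*Proof.* We first find $P_1\in\Omega(o,2R)$ with $|f(P_1)|\ge1$ such that $z(P_1)$ and $w(P_1)$ are at distance at least $U^{-O(1)}$ from $S$.

Let $P$ be the pole. One of $z(P),w(P)$ is a transmitter, so the image of $P$ in $\Gamma$ is a tame point. By Fact 2.1, there is a power of two $\rho\in[U^{-O(1)},1/2]$ such that every transmitter either equals $z(P)$ or is farther than $2\rho$ from it, and likewise for $w(P)$. Let $f_0$ be the sum of the at most two terms of (1) with $s_j\in\{z(P),w(P)\}$. Where $|z-z(P)|,|w-w(P)|<\rho$, we have $|f-f_0|\le H$ for an integer $H=U^{O(1)}$.

Let $\Gamma'$ be the component of the nonsingular part of $\Gamma$ in this region that contains a punctured neighborhood of $P$. It is tame, it lies in $\Omega(o,2R)$, and $f_0$ is unbounded on it. At each point of $\Gamma'$ where the terms of $f_0$ are finite and $|f_0|\ge H+1$, take the least of the distances $|z-s_j|,|w-s_j|$ over those terms. These numbers form a nonempty tame subset of $(0,\infty)$, and Fact 2.1 supplies $P_1$.

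Next we construct a branched cover. Let $\hat G(x,y)$ be a nonzero polynomial of degree at most $\delta$. It does not vanish identically on all the lines $x+ty=0$, $t=0,\dots,\delta$. So there are such a $t$, a number $b\in[1,2]$, and $c\in(0,1)$ for which $\hat G$ has no zero with $|x+ty|\le c$ and $|y|=b$. By compactness of the set of normalized polynomials, $c$ can be taken to depend only on $\delta$.

Apply this to $\hat G(x,y)=G(o+C_1R\,(x,y))$, for a large constant $C_1$, and put $u=(x-o_x)+t(y-o_y)$. For every $r\le cC_1R$, the map $u$ is proper from
$$
\{P\in\tilde\Gamma:\ |u|<r,\ |y-o_y|<bC_1R\}
$$
to the disk $|u|<r$. Up to a common translation, its critical values lie in a finite tame set. So there are $O(1)$ of them, and they are $U^{-O(1)}$-separated. If $C_1$ is large enough, we can choose $r\ge4(\delta+1)R$ so that none has modulus in $[r/2,r]$. Let $W$ be the component that contains $\Omega(o,2R)$. Then $u/r$ satisfies the hypotheses of Lemma 3.1, and $|u/r|\le1/2$ on $\Omega(o,2R)$.

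Choose $C$ so that $z(W)$ and $w(W)$ lie in $B(o,CR-1)$. Put $m=|S\cap B(o,CR)|\ge1$ and
$$
F=f\prod_{s_j\in B(o,CR)}(z-s_j)^a(\zeta-\bar s_j)^a .
$$
This function is holomorphic on $W$, with $|F|\le U^{O(m)}$ and $|F(P_1)|\ge U^{-O(m)}$. It vanishes at every zero of $f$. Normalize it and apply Lemma 3.1 with $A=O(m\log U)$. ∎

### 3.2. Cancellation

Lemma 3.2 is not enough by itself, because two terms of (1) can cancel each other's poles at a point with $z=s_j$ and $w=s_k$. We now record what this requires.

Write $G$ in the variables $z,\zeta$, and let $D_\Gamma(z)$ be the resultant of $G$ and $\partial G/\partial\zeta$ with respect to $\zeta$. It is nonzero and has at most $\delta^2$ roots. Over a disk free of these roots, $\Gamma$ is a disjoint union of *sheets* $w=T(z)$, where $\zeta(z)=\overline{T(z)}$ is holomorphic. At a nonreal point of a sheet define
$$
X=\zeta'(z)\,\frac{z-w}{\bar w-\bar z}.
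$$
This quantity is unchanged by translating, rotating, or scaling the plane.

**Observation 3.3.** *If $T\circ T$ is the identity, then $\zeta(w)=\bar z$, and so $X=\zeta'(z)\,(z-w)/(\zeta(z)-\zeta(w))$. In particular, $X=1$ if $T$ is a reflection in a line. More generally, $X$ is close to $1$ whenever $\zeta'$ is close to a fixed nonzero constant on the segment $zw$.*

Let $Z$ be a finite set containing the roots of $D_\Gamma$. We call $\Omega=\Omega(o,R)$ *balanced for $(S,Z)$* if every $P\in\Omega$ satisfies the following.

* **(B1)** $z(P)\in S$ if and only if $w(P)\in S$.
* **(B2)** If $z(P)\in S\setminus Z$, then $w(P)\ne z(P)$ and $X(P)^a$ is a negative real number.

**Lemma 3.4.** *If $f=f_i$ has no pole in $\Omega$, then $\Omega$ is balanced for $(S,Z)$, for some $Z$ with $|Z|\le\delta^2+\delta+1$.*

*Proof.* Let $Z$ consist of the roots of $D_\Gamma$, the point $s_i$, and the at most $\delta$ values of $z$ at points of $\Gamma$ with $w=s_i$.

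If exactly one of $z(P),w(P)$ is in $S$, or if both are the same transmitter, then exactly one term of (1) has a pole at $P$. This is impossible, which proves (B1) and the first part of (B2).

Now let $z(P)=s_j\notin Z$ and $w(P)=s_k$, so that $j,k,i$ are distinct. Term $j$ has a pole of order $a$ in the local coordinate $z$. Term $k$ must cancel it, so $\zeta'\ne0$ and
$$
\frac{c_j}{(\bar s_k-\bar s_j)^a}+\frac{c_k}{(s_j-s_k)^a\,\zeta'^{\,a}}=0 .
$$
That is, $X^a=-c_k/c_j=-p_k/p_j<0$. ∎

**Lemma 3.5.** *For any curve, the values of $z$ at points where $X^a$ is a negative real number lie in the zero set of a nonzero real polynomial on the plane, whose degree is bounded in terms of $\delta$ and $a$.*

*Proof.* Remove from $\Gamma$ the finitely many points where $D_\Gamma(z)=0$ or $\zeta'=0$. The remaining surface $\Gamma^\circ$ is connected. The function
$$
J=\bigl(-\zeta'\cdot(z-w)^2\bigr)^a=X^a|z-w|^{2a}
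$$
is real-analytic on $\Gamma^\circ$ and vanishes exactly at its real points. The set where $J$ is real and negative has bounded complexity, so it suffices to show that its interior is empty.

Otherwise $J$ is real everywhere, by analyticity. Near a real point of $\Gamma^\circ$, invariance under the swap gives $T\circ T=\mathrm{id}$, so $J\ge0$ there by Observation 3.3. Hence $\{J<0\}$ is open, closed, and nonempty, and so equals $\Gamma^\circ$. But $\Gamma^\circ$ contains real points near $o$. ∎

## 4. Cancellation is rare

We show that, at a typical scale, only a bounded number of well-separated places can carry a balanced curve. The idea is that such a curve acts as a local symmetry of $S$. Several symmetries force $S$ to be locally periodic along a line, and then they commute. This forces one of them to be an involution, which Observation 3.3 and (B2) forbid.

### 4.1. A single scale

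**Lemma 4.1.** *There is $M=M(\delta,a)$ for which no infinite sequence of configurations of the following kind exists. A configuration consists of a finite set $S\subset\mathbb C$ and, for $m=1,\dots,M$, a curve $\Gamma_m=\{G_m=0\}$ whose set $\Omega_m=\Omega(o_m,R_m)$ is balanced for $(S,Z_m)$. Along the sequence:*

1. *$R_m\to\infty$, $\operatorname{dist}(o_m,S)\to0$, and $o_m\to x_m$, where $x_1,\dots,x_M$ are distinct points of the plane;*
2. *$G_m$ converges to a nonzero polynomial that is homogeneous in coordinates centered at $x_m$;*
3. *every compact subset of $\mathbb C\setminus\{x_m\}$ is eventually disjoint from $Z_m$.*

*Proof.* Suppose that such a sequence exists; $M$ is fixed in Step 4. We suppress the index of the sequence and pass to subsequences freely. Assertions are meant for all sufficiently late terms.

The limit of $G_m$ defines a union of complex lines through $(z,w)=(x_m,x_m)$. Each is the graph of a map
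$$
A_\lambda(z)=x_m+\lambda\,\overline{(z-x_m)},
$$
or is the line $z=x_m$, to which we assign $\lambda=\infty$. By condition 3 and continuity of roots, each sheet of $\Gamma_m$ over a closed disk avoiding $x_m$ converges uniformly to some $A_\lambda$ or to infinity. In the first case the derivatives converge too.

Call $\lambda$ a *slope of $m$* if points of $\Omega_m$ converge to a point of its line other than $(x_m,x_m)$. We may assume that no new slopes appear along subsequences. Slopes have three properties.

* Every $m$ has a slope. Indeed, $\tilde\Gamma_m$ is connected and unbounded, so $\Omega_m$ has a point at distance $1$ from $o_m$.
* If $\lambda$ is a slope, so is $1/\bar\lambda$, by the swap.
* If $\lambda\ne\infty$ is a slope, then over *every* closed disk avoiding $x_m$, the set $\Omega_m$ contains a sheet converging to $A_\lambda$. To see this, continue a sheet along a chain of disks avoiding $x_m$. It stays bounded, and $R_m\to\infty$.

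*Step 1: at most $\delta+1$ indices have a slope with $|\lambda|\ne1$.* Take small disjoint closed disks $V_l$ centered at the points $x_l$, and put $n_l=|S\cap V_l|\ge1$. Suppose that $m$ has such a slope. We may take $|\lambda|<1$. We claim that
$$
\sum_{l\ne m}n_l\le\delta\,n_m. \tag{2}
$$
If $\lambda=0$, then by (B1) the sheets over the disks $V_l$, $l\ne m$, map $S\cap V_l$ into $S\cap V_m$. At most $\delta$ points of $\Gamma_m$ share a value of $w$, which gives (2).

If $\lambda\ne0$, the disks $A_\lambda^k(V_l)$ avoid $x_m$ and shrink to it. Choose exponents $k_l$ that make the disks $A_\lambda^{k_l}(V_l)$ pairwise disjoint and interior to $V_m$. Composing $k_l$ sheets gives injections $S\cap V_l\to S\cap V_m$ with disjoint images, and (2) follows again.

By (2), $n_m\ge\sum_ln_l/(\delta+1)$, which can hold for at most $\delta+1$ indices. Discard these indices.

*Step 2: the points are collinear.* For a remaining index $m$ and any slope $\lambda$ of it, $A_\lambda$ is a reflection in a line through $x_m$. Suppose that some $x_l$ is off this line, and take points of $S$ converging to $x_l$. Above them, on a sheet of $\Omega_m$ converging to $A_\lambda$, we have $X\to1$ by Observation 3.3. This contradicts (B2).

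So all the $x_l$ lie on one line, which we take to be the real axis. Every remaining index has just one slope, with $A_\lambda(z)=\bar z$.

*Step 3: a symmetry without fixed points.* Relabel so that $x_1$ is the leftmost remaining point. Choose an open disk $V$, centered on the real axis, that contains all the other remaining points. Choose it so that the closure of a slightly larger concentric disk $V^+$ avoids $x_1$.

Let $T$ be a sheet of $\Omega_1$ over $V^+$, and put $g=T\circ T$. On compact subsets of $V^+$, the map $g$ is defined, holomorphic, and converges to the identity. By (B1), $g(z)\in S$ if and only if $z\in S$.

Suppose that $g(z_0)=z_0$ for some $z_0\in V$. The graphs of $T$ and of $T^{-1}$ both lie in $\Gamma_1$, and both contain $(T(z_0),z_0)$. Distinct sheets are disjoint, so $T=T^{-1}$ near $T(z_0)$, and $g$ is the identity. Since $\zeta'\to1$, Observation 3.3 gives $X\to1$ above points of $S$ converging to some $x_l\in V$. This contradicts (B2).

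Thus $g$ has no fixed point in $V$. Since $g'\to1$, for each fixed $k$ we have $g^k(z)-z=(k+o(1))(g(z)-z)$, uniformly on $V$. Hence
$$
\text{for each fixed }k\text{ and all }z\in V,\text{ the points }z,g(z),\dots,g^k(z)\text{ are distinct.} \tag{3}
$$

*Step 4: symmetries commute.* By (B2) and Lemma 3.5, $S\cap V$ lies on a real algebraic curve $E$ of bounded degree. Cylindrical decomposition gives at most $K_0=K_0(\delta,a)$ critical abscissae with the following property. Over any interval avoiding them, $E$ is a union of boundedly many disjoint analytic graphs, called *strands*. Each strand either is $1$-Lipschitz, or has derivative of magnitude greater than $1$ throughout and misses the real axis.

Take $M=\delta+K_0+4$. We may assume that the critical abscissae converge in the extended line. We can then choose a remaining point $x_3\in V$ that is not one of their limits, and another remaining point $x_2\in V$. Consider the strands over a small interval about $x_3$, numbered from bottom to top.

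Call a strand *rich* if it contains a number of points of $S$ that tends to infinity, all within $o(1)$ of $x_3$. We may assume that the number of strands is constant and that no further strand becomes rich along a subsequence. By (3), some strand is rich. Every rich strand is $1$-Lipschitz, since a steep strand passing within $o(1)$ of $x_3$ would meet the real axis.

Let $h$ be any sequence of holomorphic maps on a fixed disk about $x_3$, with graphs of bounded complexity, such that $h\to\mathrm{id}$ and $h(z)\in S$ if and only if $z\in S$. The map $g$ is one example. We show that
$$
g\circ h=h\circ g\quad\text{near }x_3. \tag{4}
$$

If $e$ is a rich strand, then $h$ maps unboundedly many of its points of $S$, within $o(1)$ of $x_3$, to a single strand $e'$. So $e'$ is rich. The vertical displacement of $h(z)$ from $e'$ is an analytic function of $z\in e$, of bounded complexity and with unboundedly many zeros. It therefore vanishes identically, and $h$ maps $e$ into $e'$ near $x_3$.

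Since $h'\to1$, the map $h$ sends two points on a vertical line to two points whose difference is nearly vertical, with the same orientation. Rich strands are $1$-Lipschitz, so $e\mapsto e'$ strictly preserves their vertical order. Hence $e'=e$.

List the points of $S$ on a rich strand from left to right. Near $x_3$, the map $h$ is increasing along the strand and preserves both $S$ and its complement. It therefore takes consecutive points to consecutive points, that is, it shifts their indices by a constant. The same holds for $g$. So the holomorphic function $g\circ h-h\circ g$ has unboundedly many zeros. It has bounded complexity, so it vanishes identically. This proves (4).

*Step 5: the second curve is an involution.* Let $W$ be the component of $\{P\in\tilde\Gamma_2:z(P)\in V\}$ that contains $o_2$. By Step 2, $w-\bar z\to0$ uniformly on bounded parts of $\Omega_2$. The points of $W\cap\Omega_2$ with $|w-\bar z|<1$ therefore form a nonempty open and closed subset of $W$. It follows that $W\subset\Omega_2$, that $w-\bar z\to0$ on $W$, and that $z:W\to V$ is proper, hence onto.

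Let $T_2$ be a sheet of $W$ near $x_3$, and apply (4) to $h=T\circ T_2$. Since $g$ commutes with $T$ and $T$ is injective, we obtain $g\circ T_2=T_2\circ g$.

Consequently, for each fixed $k$, the map
$$
\Phi_k(z,w)=(g^k(z),g^k(w))
$$
takes an open part of $W$ into $\Gamma_2$. It is injective and holomorphic in $(z,\zeta)$. As $W$ is connected, it takes all of $W$ into $\Gamma_2$.

Suppose that $z$ has a critical point $P$ on $W$. Arbitrarily near $P$ there are two points of $W$ that are distinct in $\Gamma_2$ and have the same $z$. Their images under $\Phi_k$ are again distinct points of $\Gamma_2$ with the same $z$. So $g^k(z(P))$ is a root of $D_{\Gamma_2}$. Taking $k=0,\dots,\delta^2$ and using (3), we get too many roots.

Thus $W$ is an unbranched connected cover of the disk $V$. It is the graph of a single map $T_2$, which converges to $z\mapsto\bar z$. This map fixes the real arc through $o_2$ pointwise. By the identity theorem, $T_2\circ T_2=\mathrm{id}$ on a concentric smaller disk containing $x_2$ and $x_3$. Observation 3.3 now gives $X\to1$ above points of $S$ converging to $x_3$, contradicting (B2) for $\Omega_2$. ∎

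### 4.2. All scales

**Lemma 4.2.** *Let $1\le R\le U$, and let $B$ be a disk of radius $2CR$. Consider the cells of side less than $R$ that have an arc with base point $o\in B$ whose function has no pole in $\Omega(o,R)$. The number of these cells is $O(U^\eta)$.*

*Proof.* Choose one such arc for each cell, and let $Z$ be its set from Lemma 3.4. Expand its polynomial as $G(o+v)=\sum_kG_{(k)}(v)$, with $G_{(k)}$ homogeneous of degree $k$. Let $\|\cdot\|$ denote the largest magnitude of a coefficient. The *critical radii* of the cell are the following $O(1)$ numbers:

* its side $\ell$, and $R$;
* the distances from $o$ to the points of $Z$;
* the numbers $(\|G_{(k)}\|/\|G_{(l)}\|)^{1/(l-k)}$, for nonzero parts with $k<l$.

Call a scale $\rho\in(\ell,R)$ *$\Lambda$-generic* for the cell if no critical radius lies in $[\rho/\Lambda,\Lambda\rho]$. Fix a power of two $L$ with $4M\le L^{\eta/2}$.

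We claim that there is a constant $\Lambda$ with the following property, in every instance. When a square of side $\rho$ is cut into $L^2$ equal subsquares, fewer than $4M$ of them contain base points of cells for which $\rho$ is $\Lambda$-generic.

Otherwise take counterexamples with $\Lambda\to\infty$, and rescale each square to the unit square. Among $4M$ subsquares, some $M$ are pairwise nonadjacent, so their base points are at least $1/L$ apart. Along a subsequence, these points and their curves satisfy the hypotheses of Lemma 4.1:

* Condition 1 follows from $\ell/\rho\to0$, $R/\rho\to\infty$, and Claim 2.2.
* Condition 2 holds after normalization, because the ratio of any two nonzero numbers $\|G_{(k)}\|\rho^k$ tends to $0$ or to $\infty$.
* Condition 3 holds because every rescaled distance from $o$ to a point of $Z$ lies outside $[1/\Lambda,\Lambda]$.

This contradiction proves the claim.

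Group the cells according to their side $\ell$ and their critical radii, where each radius is clipped to $[\ell,R]$ and rounded to a power of two. There are $\operatorname{polylog}U$ groups. For one group, consider the nested grids of sides $\ell,\ell L,\ell L^2,\dots$, up to the first side that is at least $R$. All but $O(1)$ of these scales are $\Lambda$-generic for every cell of the group.

The coarsest grid has $O(1)$ squares containing base points of the group. Passing to the next grid multiplies this number by at most $4M$ at a generic scale, and by at most $L^2$ at any other scale. The squares of the finest grid are the cells themselves. So the group has $O((4M)^{\log_LU})=O(U^{\eta/2})$ cells. Summing over the groups proves the lemma. ∎

### 4.3. The size of the structure

We can now bound $K$. Let $\gamma$ be an arc with base point $o$, in a cell of side $\ell$. Let $R(\gamma)$ be the least power of two $R\ge2\ell$ such that $f$ has a pole in $\Omega(o,R)$ or $R=2U$. The arc is contained in $\Omega(o,R(\gamma))$, and
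$$
k(\gamma)\le|S\cap B(o,C\,R(\gamma))|\cdot\operatorname{polylog}U .
$$
This is Lemma 3.2 when there is a pole. Otherwise $R(\gamma)=2U$, the disk contains all of $S$, and the bound follows from Bézout's theorem. Charge $\operatorname{polylog}U$ to each transmitter in the disk.

Fix a transmitter $s$ and one of the $O(\log U)$ values of $R$. An arc with $R(\gamma)=R$ that charges $s$ has its base point in $B(s,CR)$. There are two possibilities. Its cell may have side $R/2$, and there are $O(1)$ such cells. Otherwise its cell is smaller and $f$ has no pole in $\Omega(o,R/2)$, and by Lemma 4.2 there are $O(U^\eta)$ such cells. Every cell has $O(U^{5\eta})$ arcs. Therefore
$$
K=O(nU^{6\eta}\operatorname{polylog}U)=O(nU^{7\eta}).
$$
Substituting this in Theorem 2.5, with $\eta=\varepsilon/8$, gives our main result.

**Theorem 4.3.** *Fix an even integer $\alpha\ge2$ and $\varepsilon>0$. Any instance of precision $U$ with $n$ transmitters of arbitrary powers can be preprocessed deterministically into a structure of $O(nU^\varepsilon)$ words that answers every SINR query exactly in $O(1)$ worst-case time. The preprocessing takes $n^{O(1)}U^\varepsilon$ time, where the exponent of $n$ is an absolute constant. In particular, when $U=n^{O(1)}$, space $O(n^{1+\varepsilon})$ suffices for every fixed $\varepsilon>0$.*

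**Remark.** The constant in the space bound comes from a compactness argument and is not explicit; the algorithm does not need to know it. Evenness of $\alpha$ is used to make $f$ a rational function. We leave open other values of $\alpha$, near-linear preprocessing time, and exact queries under updates.

## 5. Exact queries with real inputs

We conclude by showing that Theorem 4.3 has no counterpart for inputs of unbounded precision. The proof adapts the transcendence degree argument for testing generic polynomials; see Bürgisser and Lickteig [8].

An *algebraic computation tree* receives the two coordinates of $q$. Each node loads an arbitrary real constant, applies one of $+,-,\times,\div$ to earlier values, or branches on the sign of an earlier value. A real-RAM data structure with these operations and query time $t$ yields a tree of depth $O(t)$, regardless of its size or preprocessing time.

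Let $n\ge3$ and $N=0$, let $\beta>1$ be rational, and place $s_j$ at $(j,0)$. Choose powers that are algebraically independent over $\mathbb Q$; they may be arbitrarily close to $1$. Put $d_j=|qs_j|^2$ and $F_j=\prod_{k\ne j}d_k^{\,a}$. Then $q$ receives $s_1$ if and only if
$$
F=p_1F_1-\beta\sum_{j>1}p_jF_j
$$
is nonnegative at $q$.

**Claim 5.1.** *The polynomial $F$ is irreducible over $\mathbb C$. If it divides a nonzero polynomial with coefficients in a field $\mathbb K\subset\mathbb R$, then $\mathbb K$ has transcendence degree at least $n-1$ over $\mathbb Q$.*

*Proof.* We use Bertini's theorem [12] in the following form. Suppose that polynomials over $\mathbb Q$ have no common factor and define a rational map to projective space whose image has dimension at least two. Then a linear combination of them with algebraically independent coefficients is irreducible over $\mathbb C$.

The $F_j$ have no common factor. Their ratios determine $(d_1:d_2:d_3)$ up to finitely many choices. Since $d_1,d_2,d_3$ span the same space as $1,x,x^2+y^2$, these ratios determine $q$ up to finitely many choices. So the image has dimension two, and $F$ is irreducible.

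A factor of a nonzero polynomial over $\mathbb K$ is proportional to a polynomial over the algebraic closure of $\mathbb K$. Hence all the ratios $F(s_j)/F(s_1)$ are algebraic over $\mathbb K$. These are nonzero rational multiples of $p_j/p_1$, and the numbers $p_2/p_1,\dots,p_n/p_1$ are algebraically independent. ∎

Consider a finite tree that decides whether $q$ receives $s_1$, with unreachable nodes removed. Every tested value is a rational function of $q$ over the field generated by the constants loaded on the way to the test.

Since $F(s_1)>0>F(s_2)$, the curve $F=0$ has infinitely many real points, and all but finitely many are nonsingular. Suppose that $F$ divides neither the numerator nor the denominator of any nonzero tested function. By Bézout's theorem, we can then choose a nonsingular real point of $F=0$ at which none of these polynomials vanishes. A whole neighborhood of this point follows one path of the tree, although $F$ changes sign in it. This is a contradiction.

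So $F$ divides one of these polynomials. By Claim 5.1, the path to the corresponding test loads at least $n-1$ constants. We obtain the following bound, which direct evaluation matches up to a constant factor.

**Theorem 5.2.** *For every even $\alpha\ge2$ and every $n\ge3$, there is a network of $n$ transmitters with real powers for which every algebraic computation tree that answers exact SINR queries at all real points has depth at least $n-1$.*
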